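\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HF}{I^{\mathrm{HF}}}

\begin{document}

\title{Self-bound ground states in Hartree--Fock--Bogoliubov theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A system of quantum particles is \textit{self-bound} if it holds together
without any confining field. The atomic nucleus is the standard example.
Nuclei are commonly computed by minimizing the Hartree--Fock (HF) energy, or
the Hartree--Fock--Bogoliubov (HFB) energy, which also allows the particles to
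form \textit{Cooper pairs} (see e.g.\ \cite{RS}, \cite{DG}, \cite{BLS}). These
functionals are translation invariant, so a minimizing sequence can spread out
or break into fragments.

As far as we know, self-bound HFB ground states have been obtained for two
kinds of forces:

\begin{itemize}
\item forces with an attractive Newtonian tail, $W(x)\leq -a/|x|$ for large
$|x|$ (\cite{LL}, \cite{LP});

\item Yukawa forces close to the Newtonian one, the screening being small in
terms of the particle number (\cite{CGNO}).
\end{itemize}

Nuclear forces are of neither kind, since their attraction has short range and
their tail is repulsive. Lewin and Paul \cite[Section 2.3]{LP} raised two
problems. The first is to prove that ground states exist when $W$ has a large
enough negative part but is not attractive at infinity; they note that no such
result was available even in HF theory. The second, which also appears in
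\cite{LL}, is to prove that ground states contain Cooper pairs when the
attraction is strong enough.

Here we solve the first problem, and we solve the second one for bounded
continuous potentials. For a class of two-body forces which contains all sums
of Gaussian, Yukawa and Coulomb terms, ground states exist for \textit{every}
large particle number, in both theories, as soon as one density has negative
classical energy (Theorem \ref{large}). When there is a repulsive Coulomb
tail, this condition gives the exact critical strength of the tail (Theorem
\ref{coulomb}). For general forces, including saturating ones, we give a
necessary and sufficient condition for some particle number to be bound
(Theorem \ref{general}). Pairing at strong coupling is proved in Theorem
\ref{pairing}. The HFB existence results all come from two abstract theorems
on the energy per particle.

Section \ref{S2} introduces the model and section \ref{S3} contains the
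abstract theorems. They are applied to general nuclear forces in section
\ref{S4}, to large particle numbers in section \ref{S5}, and to strong
coupling in section \ref{S6}.

\section{HFB states and self-binding\label{S2}}

\subsection{The states and their energy}

The particles have $q\geq 1$ internal states ($q=4$ for nucleons). A state is
a pair $u=(\gamma ,\alpha )$ of operators on $L^{2}(\R^{3},\C^{q})$, which we
identify with their matrix-valued kernels. We require $\gamma ^{\ast }=\gamma$,
$\alpha (x,y)^{T}=-\alpha (y,x)$,
\[
\Vert u\Vert :=\Tr\left\vert (1-\Delta )^{1/2}\gamma (1-\Delta)^{1/2}
\right\vert +\Vert \alpha \Vert _{H^{1}(\R^{6})}<\infty ,
\]
and
\begin{equation}
\Gamma :=\begin{pmatrix}\gamma & \alpha \\ \alpha ^{\ast } & 1-\overline{\gamma }
\end{pmatrix}\geq 0.  \label{adm}
\end{equation}
The convex set of states is denoted by $X$. Complex conjugation and exchange
of the two components turn $\Gamma $ into $1-\Gamma $. Hence (\ref{adm}) is
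the usual constraint $0\leq \Gamma \leq 1$, and $\Gamma ^{2}\leq \Gamma $ gives
\begin{equation}
\gamma ^{2}+\alpha \alpha ^{\ast }\leq \gamma .  \label{pauli}
\end{equation}
A state is \textit{paired} if $\alpha \neq 0$. It is a \textit{Slater
determinant} if $\alpha =0$ and $\gamma $ is a projection.

We write $\varrho (x)=\gamma (x,x)$ for the matrix density and $\rho
=\tr\varrho $. The particle number and the kinetic energy are
\[
N(u)=\Tr\gamma ,\qquad T(u)=\Tr(-\Delta \gamma ).
\]
Let $P$ exchange the factors of $\C^{q}\otimes \C^{q}$, and regard $\alpha
(x,y)$ as a vector of this space. The pair density is the matrix
\[
\Pi (x,y)=\varrho (x)\otimes \varrho (y)-\big(\gamma (x,y)\otimes \gamma
(y,x)\big)P+|\alpha (x,y)\rangle \langle \alpha (x,y)|.
\]
If $\gamma =\sum |h_{i}\rangle \langle h_{i}|$, its first two terms add up to
$\sum_{i<j}|h_{i}\wedge h_{j}\rangle \langle h_{i}\wedge h_{j}|$, where
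$h_{i}\wedge h_{j}=h_{i}(x)\otimes h_{j}(y)-h_{j}(x)\otimes h_{i}(y)$. Therefore
\begin{equation}
\Pi \geq 0,\qquad \tr\Pi =\rho (x)\rho (y)-|\gamma (x,y)|^{2}+|\alpha
(x,y)|^{2}.  \label{pi}
\end{equation}
The HFB energy is
\begin{equation}
E(u)=T(u)+\frac{1}{2}\iint \tr\left[ W(x-y)\Pi (x,y)\right] dx\,dy+\int
G(\varrho )\,dx.  \label{energy}
\end{equation}
Here $W(x)$ is a Hermitian matrix on $\C^{q}\otimes \C^{q}$, with operator
norm $|W(x)|$. The term $G$ is a density dependent repulsion, as in the Gogny
force \cite{DG}. We always assume:

\begin{itemize}
\item (W-i) \textbf{(Symmetry)} $W(-x)=PW(x)P$.

\item (W-ii) \textbf{(Decay)} For every $\eta >0$ there is $f\in L^{2}(\R^{3})$,
$f\geq 0$, with $|W|\leq f+\eta $.

\item (G) \textbf{(Local repulsion)} $G\geq 0$ is a function on nonnegative
$q\times q$ matrices, Lipschitz on bounded sets and homogeneous of some degree
$r\in (1,3)$.
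\end{itemize}

The model of \cite{LP} corresponds to $G=0$ and to a scalar $W\in
L^{p_{1}}+L^{p_{2}}$ with $2\leq p_{1}\leq p_{2}<\infty $.

The three terms of $\Pi $ give the \textit{direct}, \textit{exchange} and
\textit{pairing} energies. The pairing energy is $\frac{1}{2}\langle \alpha
,W\alpha \rangle $. The direct energy is $\frac{1}{2}D(\varrho ,\varrho )$, where
\[
D(\varrho ,\varrho ^{\prime })=D_{W}(\varrho ,\varrho ^{\prime })=\iint \tr
\left[ W(x-y)\,\varrho (x)\otimes \varrho ^{\prime }(y)\right] dx\,dy.
\]

\subsection{Ground states and bound particle numbers}

For $\lambda \geq 0$ we set
\[
I(\lambda )=\inf \left\{ E(u):u\in X,\ N(u)=\lambda \right\} .
\]

\begin{definition}
\label{bound}A state $u\neq 0$ is a \emph{ground state} if $E(u)=I(N(u))$. A
number $\lambda >0$ is \emph{bound} if every sequence with $N(u_{n})\to
\lambda $ and $E(u_{n})\to I(\lambda )$ has a subsequence which converges in
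norm after suitable translations.
\end{definition}

In particular, a bound $\lambda $ is the particle number of a ground state.
For an integer $A$, we denote by $\HF(A)$ the infimum of $E$ over the Slater
determinants with $A$ particles.

The study of nuclear HF functionals by concentration-compactness \cite{Lions}
began with Gogny and Lions \cite{GL}, who also considered simplified HFB
models. It is known that compactness is equivalent to the binding inequalities
$I(\lambda )<I(\mu )+I(\lambda -\mu )$, $0<\mu <\lambda $. For HFB states see
\cite{LL} and \cite[Theorem 2.3]{LP}; for Slater determinants see \cite{Fr}
and \cite{Le}. Lenzmann and Lewin \cite{LL} proved these inequalities for
pseudo-relativistic stars by using the Newtonian attraction between distant
fragments. Chen, Guo, Nam and Ou Yang \cite{CGNO} treated the same kinetic
energy with a weakly screened attraction. For $q=2$ and a class of attractive
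forces, a theorem of Bach, Fr\"{o}hlich and Jonsson \cite{BFJ} implies that
ground states with an odd particle number are paired, if they exist. That
argument says nothing about even numbers.

For our forces distant fragments may repel each other, and we shall not
estimate their interaction. We work instead with the energy per particle.

\section{Abstract results\label{S3}}

\subsection{The setting}

In this section $X$ is any closed convex subset of a Banach space, with $0\in
X$, on which $\R^{3}$ acts by isometries called translations. We are given
functionals $E,N,m$ on $X$ and a real number $e_{0}$. In the applications
$m(u)$ is the largest number of particles in a unit cell. We assume:

\begin{itemize}
\item (H-0) \textbf{(Structure)} $E$ and $N$ are translation invariant. $E$ is
Lipschitz on bounded sets and $E(0)=0$. $N$ is the restriction of a bounded
linear functional; it is unbounded on $X$ and positive on $X\setminus \{0\}$.
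Moreover $0\leq m\leq N$.

\item (H-1) \textbf{(Coercivity)} A set on which $E$ and $N$ are bounded above
is bounded.

\item (H-2) \textbf{(Dilute states)} For all $M,\eps >0$ there is $\delta >0$
such that $E(u)\geq (e_{0}-\eps )N(u)$ whenever $N(u)\leq M$ and $m(u)\leq
\delta $.

\item (H-3) \textbf{(Splitting)} Let $u_{n}$ be bounded, with $\inf
m(u_{n})>0$. After extracting a subsequence and translating, there are $u\in
X\setminus \{0\}$ and $w_{n}\in X$ such that
\[
N(u_{n})=N(u)+N(w_{n})+o(1),\qquad E(u_{n})\geq E(u)+E(w_{n})+o(1).
\]
If in addition $N(u_{n})\to N(u)$ and $E(u_{n})\to E(u)$, then $u_{n}\to u$.
\end{itemize}

The function $I$ is finite by (H-0) and (H-1), and Definition \ref{bound}
keeps its meaning.

\subsection{Two existence theorems}

For $u\neq 0$ and $\lambda >0$ we put
\[
\Lambda (u)=\frac{E(u)}{N(u)},\qquad \Lambda _{\lambda }=\frac{I(\lambda )}
{\lambda },\qquad \Lambda ^{\ast }=\inf_{\lambda >0}\Lambda _{\lambda }\geq
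-\infty .
\]

\begin{theorem}
\label{one}Assume (H-0),...,(H-3), and let $\sigma >0$ satisfy
\begin{equation}
\inf_{0<\lambda \leq \sigma }\Lambda _{\lambda }<e_{0}.  \label{below}
\end{equation}
Then this infimum is attained, there is a least point $\bar{\lambda}\in
(0,\sigma ]$ which attains it, and $\bar{\lambda}$ is bound.
\end{theorem}

If large ground states can always lower their energy per particle, we obtain a
whole half-line of bound numbers.

\begin{theorem}
\label{all}Assume (H-0),...,(H-3). Let $0<\sigma _{0}<\sigma _{1}$ be such that

\begin{itemize}
\item (a) $\Lambda _{\sigma _{1}}<e_{0}$, and $\Lambda _{\sigma _{1}}<\Lambda
_{\lambda }$ for all $\lambda \leq \sigma _{0}$;

\item (b) no ground state with $N(u)>\sigma _{0}$ is a local minimum point of
$\Lambda $ on $X$.
\end{itemize}

Then every $\sigma \geq \sigma _{1}$ is bound.
\end{theorem}

The technique of these two theorems is due to Benci and Fortunato \cite{BF},
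who used it for solitons of field equations: one compares the ratio with a
dilute threshold $e_{0}$ and selects the least charge at which the ratio is
minimal. For the energy per particle of the liquid drop model see \cite{FL}.

\subsection{Proof of the existence theorems}

\begin{lemma}
\label{cont}The function $I$ is continuous on $(0,\infty )$, and
$\liminf_{\lambda \to 0}\Lambda _{\lambda }\geq e_{0}$.
\end{lemma}

\textbf{Proof.} Let $\lambda ,\lambda ^{\prime }\in \lbrack a,b]\subset
(0,\infty )$, and fix $v\in X$ with $N(v)\geq b+1$. The states $tv$, $0\leq
t\leq 1$, show that $I$ is bounded above on $[a,b]$. By (H-1), the states with
$N(u)=\lambda $ and $E(u)\leq I(\lambda )+1$ are uniformly bounded. Moving such
a state along the segment towards $0$ or towards $v$, we reach $N=\lambda
^{\prime }$ within a distance $C|\lambda -\lambda ^{\prime }|$. Hence
$I(\lambda ^{\prime })\leq I(\lambda )+C|\lambda -\lambda ^{\prime }|$. The
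second claim follows from (H-2), because $m\leq N$.

$\square $

\textbf{Proof of Theorem \ref{one}.} Call $\mu $ the infimum in (\ref{below}).
By Lemma \ref{cont} it is attained on a compact subset of $(0,\sigma ]$, so
$\bar{\lambda}$ exists. Let $N(u_{n})\to \bar{\lambda}$ and $E(u_{n})\to \mu
\bar{\lambda}$. The sequence is bounded by (H-1). Since $\mu <e_{0}$, (H-2)
gives $\liminf m(u_{n})>0$.

Take $u$ and $w_{n}$ from (H-3). Then $\lambda _{1}=N(u)\in (0,\bar{\lambda}]$
and $N(w_{n})\to \bar{\lambda}-\lambda _{1}<\sigma $. So $E(w_{n})\geq \mu
N(w_{n})$ for large $n$, and
\[
\mu \bar{\lambda}\geq E(u)+\mu (\bar{\lambda}-\lambda _{1}).
\]
Thus $\Lambda _{\lambda _{1}}\leq \Lambda (u)\leq \mu $. The choice of
$\bar{\lambda}$ forces $\lambda _{1}=\bar{\lambda}$ and $E(u)=\mu
\bar{\lambda}$. By the last part of (H-3), $u_{n}\to u$.

$\square $

\textbf{Proof of Theorem \ref{all}.} Let $\sigma \geq \sigma _{1}$. By (a),
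Theorem \ref{one} applies and $\bar{\lambda}>\sigma _{0}$. If $\bar{\lambda}
<\sigma $, a ground state with $\bar{\lambda}$ particles minimizes $\Lambda $ on
the relatively open set $\{0<N<\sigma \}$, against (b). So $\sigma
=\bar{\lambda}$ is bound.

$\square $

\subsection{Consequences for the dynamics}

\begin{theorem}
Let $\lambda $ be bound, and let $\mathcal{G}_{\lambda }$ be the set of ground
states with $N=\lambda $. For every $\eps >0$ there is $\delta >0$ such that
any curve $u(t)$ in $X$ which conserves $E$ and $N$, and which starts within
distance $\delta $ of $\mathcal{G}_{\lambda }$, stays within distance $\eps $
of $\mathcal{G}_{\lambda }$.
\end{theorem}

\textbf{Proof.} Otherwise there are curves $u_{n}$ and times $t_{n}$ with
$\mathrm{dist}(u_{n}(0),\mathcal{G}_{\lambda })\to 0$ and $\mathrm{dist}
(u_{n}(t_{n}),\mathcal{G}_{\lambda })>\eps $. The set $\mathcal{G}_{\lambda }$
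is bounded, so $N(u_{n}(t_{n}))\to \lambda $ and $E(u_{n}(t_{n}))\to I(\lambda
)$. This contradicts Definition \ref{bound}.

$\square $

Thus the set of ground states at a bound particle number is stable along all
solutions of the time-dependent HFB equations which conserve $E$ and $N$.

\section{General nuclear forces\label{S4}}

We return to the functional (\ref{energy}). Let $Q_{z}=z+[0,1)^{3}$ and
\begin{equation}
m(u)=\sup_{z\in \mathbb{Z}^{3}}\int_{Q_{z}}\rho ,\qquad e_{0}=\frac{1}{2}
\inf_{\psi }\left\langle \psi ,\big(-\Delta _{x}-\Delta _{y}+W(x-y)\big)\psi
\right\rangle .  \label{e0}
\end{equation}
The infimum is over antisymmetric two-particle functions $\psi \in H^{1}$ with
$\Vert \psi \Vert _{2}=1$. Widely spread functions show that $e_{0}\leq 0$, and
$e_{0}=0$ when two particles do not bind. A two-body threshold of this kind
also appears in \cite{LL}.

\subsection{Existence results}

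\begin{theorem}
\label{general}Assume (W-i), (W-ii) and (G). Then (H-0),...,(H-3) hold, and a
bound particle number exists if and only if
\begin{equation}
\Lambda ^{\ast }<e_{0}.  \label{crit}
\end{equation}
If (\ref{crit}) holds, either some ground state has $\Lambda (u)=\Lambda
^{\ast }$, or there are arbitrarily large bound particle numbers.
\end{theorem}

Condition (\ref{crit}) can be tested on uniform nuclear matter. For $k>0$ put
$\rho _{k}=qk^{3}/(6\pi ^{2})$ and $j(s)=3(\sin s-s\cos s)/s^{3}$. If $|W|\in
L^{1}$, the Fermi gas with Fermi momentum $k$ has the energy per particle
\[
e_{F}(k)=\frac{3}{5}k^{2}+\frac{\rho _{k}}{2q^{2}}\int \left( \tr W-j(k|x|)^{2}
\tr(WP)\right) dx+\frac{G\left( q^{-1}\rho _{k}\,\mathrm{Id}\right) }{\rho _{k}}.
\]

\begin{corollary}
\label{matter}Assume also that $|W|\in L^{1}$ and that $e_{F}(k)<e_{0}$ for
some $k$. Let $W_{c}\geq 0$ satisfy (W-i) and (W-ii); for example, $W_{c}$ may
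be the Coulomb repulsion between protons. Then the force $W+\kappa W_{c}$ has
a bound particle number for all small $\kappa \geq 0$.
\end{corollary}

\subsection{Verification of the abstract assumptions}

We use the Hoffmann-Ostenhof and Lieb--Thirring inequalities (\cite{HO},
\cite{LT}). For $0\leq \gamma \leq 1$ they read
\begin{equation}
\int |\nabla \sqrt{\rho }|^{2}\leq T,\qquad \int \rho ^{5/3}\leq C_{q}T.
\label{holt}
\end{equation}

\begin{lemma}
\label{basic}Let $u\in X$, let $0\leq f\in L^{2}(\R^{3})$, let $\Omega \subset
\R^{3}$ be measurable, and let $K$ be either of the kernels $\gamma ,\alpha $.
Then
\begin{align}
\int |K(x,y)|^{2}dy& \leq \rho (x),\qquad \Vert \nabla _{x}K\Vert
_{2}^{2}=\Vert \nabla _{y}K\Vert _{2}^{2}\leq T,  \label{b0} \\
\int_{\Omega }\!\int f(x-y)|K(x,y)|^{2}dy\,dx& \leq C\Vert f\Vert _{2}\Big(
\int_{\Omega }\rho \Big)^{1/4}T^{3/4},  \label{b1} \\
\int_{\Omega }\!\int f(x-y)\rho (x)\rho (y)\,dy\,dx& \leq C\Vert f\Vert _{2}
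\Big(\int_{\Omega }\rho \Big)m^{1/4}(T+N)^{3/4}.  \label{b2}
\end{align}
Moreover (H-0) and (H-1) hold.
\end{lemma}

\textbf{Proof.} By (\ref{pauli}), $KK^{\ast }\leq \gamma $. Together with the
symmetry of the kernels, this gives (\ref{b0}). For fixed $x$, the
Gagliardo--Nirenberg inequality gives
\begin{equation}
\int f(x-y)|K(x,y)|^{2}dy\leq C\Vert f\Vert _{2}\Vert K(x,\cdot )\Vert
_{2}^{1/2}\Vert \nabla _{y}K(x,\cdot )\Vert _{2}^{3/2},  \label{gn}
\end{equation}
and (\ref{b1}) follows by H\"{o}lder's inequality in $x$. Next, by H\"{o}lder's
and Sobolev's inequalities in each cell and by (\ref{holt}),
\[
\int \rho ^{2}\leq m^{1/2}\sum_{z}\Vert \rho \Vert _{L^{3}(Q_{z})}^{3/2}\leq
Cm^{1/2}(T+N)^{3/2}.
\]
Since $\Vert f\ast \rho \Vert _{\infty }\leq \Vert f\Vert _{2}\Vert \rho \Vert
_{2}$, we get (\ref{b2}).

By (W-ii), these bounds give $E\geq T-C_{M}(1+T^{3/4})$ when $N\leq M$. With
(\ref{b0}), this proves (H-1). Finally, the linear maps $\gamma \mapsto \varrho
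\in L^{1}\cap L^{3}$ and $\gamma \mapsto \gamma (\cdot ,\cdot )\in H^{1}$ are
bounded for our norm. So the two-body energy is a bounded quadratic form, and
$\int G(\varrho )$ is Lipschitz on bounded sets because $1<r<3$. The rest of
(H-0) is clear.

$\square $

\begin{lemma}
\label{dilute}(H-2) holds.
\end{lemma}

\textbf{Proof.} Let $N\leq M$ and $0<\eps <1/4$. The direct and exchange
energies together are at least $-\frac{1}{2}\iint |W|\rho \rho $. Use (W-ii)
with $\eta =\eps /M$, then (\ref{b2}) and $N\leq M^{3/4}(T+N)^{1/4}$. If $m$ is
small enough we obtain
\begin{equation}
E\geq (1-\eps )T+\tfrac{1}{2}\langle \alpha ,W\alpha \rangle -\eps N.
\label{van}
\end{equation}
Write $L=-\Delta _{x}-\Delta _{y}$. By (\ref{b0}), $T\geq \frac{1}{2}\langle
\alpha ,L\alpha \rangle $. By (\ref{gn}), $\frac{1}{2}L+W\geq -C$. Hence, on
antisymmetric functions,
\[
(1-\eps )L+W=(1-\sqrt{\eps })(L+W)+\sqrt{\eps }\big((1-\sqrt{\eps })L+W\big)
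\geq 2e_{0}-C\sqrt{\eps }.
\]
As $e_{0}\leq 0$ and $\Vert \alpha \Vert _{2}^{2}\leq N$, we conclude that
$E\geq (e_{0}-C\sqrt{\eps }-\eps )N$.

$\square $

We now localize states, as in \cite{LL}. For a Lipschitz function $0\leq \chi
\leq 1$ put $\chi u=(\chi \gamma \chi ,\chi \alpha \chi )$. This is a state,
because its matrix (\ref{adm}) is $\chi \Gamma \chi +\mathrm{diag}(0,1-\chi
^{2})$. Its pair density is $\chi (x)^{2}\chi (y)^{2}\Pi $. If $\chi ^{2}+\zeta
^{2}=1$, the IMS formula and $\chi ^{2r}+\zeta ^{2r}\leq 1$ give
\begin{multline}
E(u)\geq E(\chi u)+E(\zeta u)-\int \left( |\nabla \chi |^{2}+|\nabla \zeta
|^{2}\right) \rho  \\
+\iint \chi (x)^{2}\zeta (y)^{2}\tr\left[ W(x-y)\Pi (x,y)\right] dx\,dy.
\label{ims}
\end{multline}

\begin{lemma}
\label{split}(H-3) holds.
\end{lemma}

\textbf{Proof.} Write $\tilde{\gamma}=(1-\Delta )^{1/2}\gamma (1-\Delta
)^{1/2}$. For a bounded sequence, let $u_{n}\rightharpoonup u$ mean that
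$\tilde{\gamma}_{n}\to \tilde{\gamma}$ weakly-$\ast $ in the trace class and
$\alpha _{n}\to \alpha $ weakly in $H^{1}$. The limit lies in $X$, and $T(u)\leq
\liminf T(u_{n})$. Since $\chi (1-\Delta )^{-1/2}$ is compact when $\chi $ has
compact support, $\varrho _{n}\to \varrho $ in $L_{loc}^{1}$.

Step 1. Suppose that $u_{n}\rightharpoonup u$ and $N(u_{n})\to N(u)$. Then
$\varrho _{n}\to \varrho $ in $L^{1}$, and hence in $L^{s}$ for $1\leq s<3$. The
kernels converge in $L^{2}(\R^{6})$: they converge locally by Rellich's
theorem, and they are tight by (\ref{b0}). By (W-ii), and by (\ref{gn}) applied
to the differences of the kernels, all terms of $E$ other than $T$ converge.
So $E(u)\leq \liminf E(u_{n})$.

If also $E(u_{n})\to E(u)$, then $\Tr\tilde{\gamma}_{n}\to \Tr\tilde{\gamma}$.
For nonnegative operators, weak convergence and convergence of the traces
imply convergence in trace norm \cite{Simon}. As $\alpha _{n}\alpha _{n}^{\ast
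}\leq \gamma _{n}$, the high frequencies of $\alpha _{n}$ are then uniformly
small in $H^{1}$. Hence $u_{n}\to u$ in norm.

Step 2. Let $u_{n}$ be as in (H-3). After translating and extracting,
$\int_{Q_{0}}\rho _{n}\geq c>0$ and $u_{n}\rightharpoonup u\neq 0$. Choose
$R_{n}\to \infty $ so slowly that
\[
\int_{|x|\leq R_{n}/2}\rho _{n}\to N(u),\qquad \int_{|x|\leq 2R_{n}}\rho
_{n}\to N(u).
\]
Take smooth $\chi _{n},\zeta _{n}$ with $\chi _{n}^{2}+\zeta _{n}^{2}=1$ and
gradients $O(1/R_{n})$, such that $\chi _{n}=1$ for $|x|\leq R_{n}$ and $\chi
_{n}=0$ for $|x|\geq 2R_{n}$. Put $w_{n}=\zeta _{n}u_{n}$. Then $\chi
_{n}u_{n}\rightharpoonup u$ and $N(\chi _{n}u_{n})\to N(u)$. By Step 1,
$E(\chi _{n}u_{n})\geq E(u)+o(1)$.

It remains to see that the last term of (\ref{ims}) tends to $0$. Where its
integrand is not zero, either $|x-y|\geq R_{n}/2$, or $x$ lies in $\Omega
_{n}=\{R_{n}/2\leq |x|\leq 2R_{n}\}$. By (\ref{pi}), (W-ii), (\ref{b1}) and
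(\ref{b2}), its absolute value is at most
\[
C\eta +C\Vert f\Vert _{L^{2}(|x|\geq R_{n}/2)}+C\Vert f\Vert _{2}\Big(
\int_{\Omega _{n}}\rho _{n}\Big)^{1/4}=C\eta +o(1),
\]
and $\eta $ is arbitrary. The last assertion of (H-3) was proved in Step 1.

$\square $

We shall need a family of paired trial states. Let $\psi \in H^{1}$ be an
antisymmetric kernel with $\Vert \psi \Vert _{2}=1$, and suppose that $\nu
=\lambda \Vert \psi \Vert _{op}^{2}<1$. Put
\begin{equation}
u_{\lambda ,\psi }=\left( \lambda \psi \psi ^{\ast },\ \sqrt{\lambda (1-\nu )}
\,\psi \right) .  \label{dimer}
\end{equation}
Then $1-\overline{\gamma }\geq 1-\nu $ and $\alpha (1-\overline{\gamma }
)^{-1}\alpha ^{\ast }\leq \gamma $. So (\ref{adm}) holds, and $N(u_{\lambda
,\psi })=\lambda $.

\begin{lemma}
\label{upper}The function $I$ is subadditive. For each $\lambda >0$ there are
states with $N(u_{n})=\lambda $, $E(u_{n})\to e_{0}\lambda $ and $m(u_{n})\to
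0$. In particular $I(\lambda )\leq e_{0}\lambda \leq 0$.
\end{lemma}

\textbf{Proof.} A sum of states with disjoint compact supports is a state. Its
energy differs from the sum of their energies only by direct terms. By (W-ii)
these tend to $0$ when the supports are moved apart. If $\chi _{R}$ is a
standard cutoff at radius $R$, then $N(\chi _{R}u)\to N(u)$ and $E(\chi
_{R}u)\to E(u)$ by dominated convergence. Subadditivity now follows from Lemma
\ref{cont}.

Let $\psi $ be smooth, compactly supported and almost optimal in (\ref{e0}).
As $t\to 0$,
\[
E(u_{t,\psi })=\tfrac{t}{2}\langle \psi ,(L+W)\psi \rangle +o(t).
\]
Take $n$ distant copies of $u_{\lambda /n,\psi }$, let $n\to \infty $, and use
a diagonal argument in $\psi $.

$\square $

\textbf{Proof of Theorem \ref{general}.} Lemmas \ref{basic}, \ref{dilute} and
\ref{split} give (H-0),...,(H-3). If (\ref{crit}) fails, the sequences of Lemma
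\ref{upper} are minimizing. No subsequence of their translates converges, so
no $\lambda $ is bound.

If (\ref{crit}) holds, Theorem \ref{one} gives a bound number $\bar{\lambda}
(\sigma )$ for each large $\sigma $, and $\Lambda _{\bar{\lambda}(\sigma )}\to
\Lambda ^{\ast }$ as $\sigma \to \infty $. If these numbers stay below some
$M$, then $\Lambda _{\bar{\lambda}(\sigma )}$ is constant for large $\sigma
\geq M$, and so it equals $\Lambda ^{\ast }$.

$\square $

\textbf{Proof of Corollary \ref{matter}.} Let $\chi _{R}$ equal $1$ for
$|x|\leq R$ and $0$ for $|x|\geq R+1$, with $|\nabla \chi _{R}|\leq 2$. Put
$\gamma _{R}=\chi _{R}\mathbf{1}(-\Delta \leq k^{2})\chi _{R}$. The projection
has the kernel $q^{-1}\rho _{k}\,j(k|x-y|)\,\mathrm{Id}$. Since $|W|\in L^{1}$,
we have $\Lambda (\gamma _{R},0)\to e_{F}(k)$ as $R\to \infty $. Fix $R$ with
$\Lambda (\gamma _{R},0)<e_{0}$. Adding $\kappa W_{c}$ changes the left side by
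$O(\kappa )$ and does not decrease $e_{0}$. So (\ref{crit}) holds for small
$\kappa $.

$\square $

\section{Large particle numbers\label{S5}}

From now on $G=0$. We add two assumptions:

\begin{itemize}
\item (W-iii) \textbf{(Regularity)} $W=W_{0}+W_{1}$, where $W_{0}$ is
continuous and tends to $0$ at infinity, and $W_{1},\nabla W_{1}\in
L^{5/4}(\R^{3})$.

\item (W-iv) \textbf{(Attraction)} There is a bounded, compactly supported
matrix density $\varrho _{0}\geq 0$ with $D(\varrho _{0},\varrho _{0})<0$.
\end{itemize}

Condition (W-iii) implies (W-ii). It holds for every finite sum of Gaussian,
Yukawa and Coulomb terms, with coefficients of either sign. A scalar $W$
satisfies (W-iv) if it is negative near the origin, or if $W\leq 0$ and
$W\neq 0$, or if it is integrable with $\int W<0$. Condition (W-iv) is open,
and it allows both a repulsive core and a repulsive tail.

\subsection{Existence results for two-body forces}

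\begin{theorem}
\label{large}Assume (W-i), (W-iii) and (W-iv). Then there is $\lambda _{0}$
such that every $\lambda \geq \lambda _{0}$ is bound, and $\HF(A)$ is attained
by a Slater determinant for every integer $A\geq \lambda _{0}$.
\end{theorem}

The next theorem shows that (W-iv) is the right condition for charged
particles. Let $V$ be an even scalar potential which satisfies (W-iii) and
$|V(x)|\leq C|x|^{-1}(1+|x|)^{-1}$. Write $D_{c}$ for $D_{1/|x|}$, and set
\[
\kappa _{\ast }=\sup_{\rho }\frac{-D_{V}(\rho ,\rho )}{D_{c}(\rho ,\rho )},
\]
where $\rho $ runs over the bounded, compactly supported probability
densities. The bound on $V$ shows that $\kappa _{\ast }<\infty $. Dilating a
fixed $\rho $ shows that $\kappa _{\ast }\geq 0$.

\begin{theorem}
\label{coulomb}Let $W=V+\kappa /|x|$.

\begin{itemize}
\item If $\kappa <\kappa _{\ast }$, every large $\lambda $ is bound.

\item If $\kappa >\kappa _{\ast }$, then $I(\lambda )$ is not attained for
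large $\lambda $. If also $\Lambda ^{\ast }<e_{0}$, there is a ground state
whose energy per particle is the least among all states.
\end{itemize}
\end{theorem}

\begin{remark}
We do not decide the case $\kappa =\kappa _{\ast }$. For saturating forces
(that is, $\Lambda ^{\ast }>-\infty $), Theorem \ref{general} tells whether
bound particle numbers exist, but it does not identify all of them.
\end{remark}

\subsection{Dilation in momentum space}

Because of the constraint $\gamma \leq 1$, we cannot add particles to a state
by multiplying it by a constant. Dilating it in space would change the range
of the force. We shall instead dilate its phase space density in the momentum
variable alone. This multiplies the density by a factor $a$, the direct energy
by $a^{2}$, and the kinetic energy by only $a^{5/3}$. The operation is only
approximate, and its error may exceed the energy gained from one more
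particle. We therefore use the dilated state as a \textit{direction} in the
convex set $X$. The error is then proportional to the number of added particles.

We use coherent states as in \cite{LiebTF}. Fix a real, even, smooth function
$\phi $ supported in the unit ball, with $\Vert \phi \Vert _{2}=1$. For $\ell
>0$ put
\[
\phi _{\ell }(x)=\ell ^{-3/2}\phi (x/\ell ),\qquad f_{y,p}(x)=e^{ip\cdot
x}\phi _{\ell }(x-y).
\]
To a matrix function $0\leq M(y,p)\leq 1$ we associate
\[
\gamma _{M}=(2\pi )^{-3}\iint |f_{y,p}\rangle \langle f_{y,p}|\otimes
M(y,p)\,dy\,dp.
\]
By Plancherel's theorem $0\leq \gamma _{M}\leq 1$. Its density and its kinetic
energy are
\begin{equation}
\phi _{\ell }^{2}\ast \int M(\cdot ,p)\frac{dp}{(2\pi )^{3}}\qquad
\text{and}\qquad \iint \left( |p|^{2}+\Vert \nabla \phi _{\ell }\Vert
_{2}^{2}\right) \tr M\,\frac{dy\,dp}{(2\pi )^{3}}.  \label{quant}
\end{equation}
Conversely, if $M(y,p)$ is the $q\times q$ matrix $\langle f_{y,p},\gamma
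f_{y,p}\rangle $ of a state, then $0\leq M\leq 1$ and
\begin{equation}
\int M(\cdot ,p)\frac{dp}{(2\pi )^{3}}=\phi _{\ell }^{2}\ast \varrho ,\qquad
\iint |p|^{2}\tr M\,\frac{dy\,dp}{(2\pi )^{3}}=T+N\Vert \nabla \phi _{\ell
}\Vert _{2}^{2}.  \label{husimi}
\end{equation}

Let $R(u)$ be the sum of the exchange and pairing energies, so that
$E=T+\frac{1}{2}D(\varrho ,\varrho )+R$. It is a quadratic form in the kernels,
and by (\ref{b0}) and (\ref{b1})
\begin{equation}
|R(u)|\leq C\iint |W|\left( |\gamma |^{2}+|\alpha |^{2}\right) \leq C\big(
N+N^{1/4}T^{3/4}\big).  \label{R}
\end{equation}

\begin{lemma}
\label{quadratic}There is $c>0$ such that, for all large $\lambda $, some
state $(\gamma ,0)$ has $N=\lambda $, $T\leq C\lambda ^{5/3}$ and $E\leq
-3c\lambda ^{2}$.
\end{lemma}

\textbf{Proof.} Normalize $\int \tr\varrho _{0}=1$. Fix $\ell $ so small that
$\varrho _{1}=\phi _{\ell }^{2}\ast \varrho _{0}$ still has $D(\varrho
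_{1},\varrho _{1})<0$. Take
\[
M(y,p)=6\pi ^{2}k^{-3}\varrho _{0}(y)\,\mathbf{1}(|p|\leq k\lambda ^{1/3}),
\]
with $k$ fixed and so large that $M\leq 1$. By (\ref{quant}), $\gamma _{M}$ has
density $\lambda \varrho _{1}$ and $T=O(\lambda ^{5/3})$. By (\ref{R}),
$R=O(\lambda ^{3/2})$. Hence $E=\frac{1}{2}\lambda ^{2}D(\varrho _{1},\varrho
_{1})+O(\lambda ^{5/3})$.

$\square $

Set $\beta =2-(3/2)^{5/3}$. Since $(3/2)^{5}<2^{3}$, we have $0<\beta <1/2$.

\begin{lemma}
\label{growth}\textbf{(Growth)} There is $\sigma _{0}$ with the following
property. Let $u\in X$ satisfy $N\geq \sigma _{0}$ and $E\leq -cN^{2}$, and put
$S=T+|E|$. Then there is a state $u^{\prime }=(\gamma ^{\prime },0)$ with
$N(u^{\prime })=\frac{3}{2}N$ and $T(u^{\prime })\leq 3S$ such that the states
$u_{s}=(1-s)u+su^{\prime }$ satisfy
\begin{equation}
\frac{d}{ds}E(u_{s})\Big|_{s=0}\leq \frac{1}{2}E(u)-\frac{\beta }{2}S.
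\label{slope}
\end{equation}
In particular $\Lambda (u_{s})<\Lambda (u)$ for small $s>0$.
\end{lemma}

\textbf{Proof.} We have $N\leq (S/c)^{1/2}$. Below, $o(S)$ refers to $N\to
\infty $ and is uniform in $u$. Choose $\ell =S^{-2/9}$. Let $M(y,p)=\langle
f_{y,p},\gamma f_{y,p}\rangle $ and
\[
M^{\prime }(y,p)=M\big(y,(2/3)^{1/3}p\big),\qquad \gamma ^{\prime }=\gamma
_{M^{\prime }}.
\]
Put $h=\phi _{\ell }^{2}\ast \phi _{\ell }^{2}$, an even probability density
supported in $|x|\leq 2\ell $. Note that $N\ell ^{-2}=O(S^{17/18})$. So
(\ref{quant}) and (\ref{husimi}) give
\begin{equation}
\varrho ^{\prime }=\tfrac{3}{2}\,h\ast \varrho ,\qquad T(u^{\prime })=(2-\beta
)T+O(N\ell ^{-2})=(2-\beta )T+o(S).  \label{prime}
\end{equation}

We next bound the effect of the smoothing on the direct term. Let $\omega $ be
the modulus of continuity of $W_{0}$. We have $\Vert h\ast W_{1}-W_{1}\Vert
_{5/4}\leq C\ell $. By Young's inequality and (\ref{holt}),
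\begin{align*}
|D(\varrho ,h\ast \varrho )-D(\varrho ,\varrho )|& \leq \iint |h\ast
W-W|(x-y)\,\rho (x)\rho (y) \\
& \leq \omega (2\ell )N^{2}+C\ell \Vert \rho \Vert _{5/3}^{2} \\
& \leq \omega (2\ell )S/c+CS^{-2/9}S^{6/5}=o(S).
\end{align*}
By (\ref{R}) for $u$ and $u^{\prime }$, and by the Cauchy--Schwarz inequality,
both $R(u)$ and $\frac{d}{ds}R(u_{s})|_{s=0}$ are $O(S^{7/8})$. Therefore
\begin{align*}
\frac{d}{ds}E(u_{s})\Big|_{s=0}& =T(u^{\prime })-T+D(\varrho ,\varrho ^{\prime
})-D(\varrho ,\varrho )+o(S) \\
& =(1-\beta )T+\tfrac{1}{2}D(\varrho ,\varrho )+o(S) \\
& =E-\beta T+o(S).
\end{align*}
Since $E<0$ and $\beta <1/2$, the last line is at most $\frac{1}{2}E-\beta
S+o(S)$. This proves (\ref{slope}). The final claim follows from
$N(u_{s})=(1+s/2)N$.

$\square $

\begin{remark}
\label{uniform}Suppose that $W_{1}=0$, and replace $W$ by $gW$ with $g\geq 1$.
The new energy is at most $g$ times the old one, so Lemma \ref{quadratic}
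holds with $gc$ in place of $c$ and the same range of $\lambda $. In the last
proof $S\geq gcN^{2}$. The smoothing error is at most $g\omega (2\ell
)N^{2}\leq \omega (2\ell )S/c$, and the terms coming from $R$ are
$O(gN)=O(S/N)$. So $\sigma _{0}$ can be taken independent of $g\geq 1$.
\end{remark}

\subsection{Slater determinants}

Slater determinants do not form a convex set, and Lieb's variational principle
\cite{LiebHF} needs $W\geq 0$. We use the following substitute. Its proof adds
a penalty to the argument of Bach \cite{Bach}.

\begin{lemma}
\label{round}For every $\eps >0$ there is $C_{\eps }$ such that, if $(\gamma
,0)\in X$ has integer particle number $A$,
\[
\HF(A)\leq E(\gamma ,0)+\Tr\left[ (C_{\eps }-\eps \Delta )(\gamma -\gamma
^{2})\right] .
\]
\end{lemma}

\textbf{Proof.} Write $\gamma =\sum n_{i}|\varphi _{i}\rangle \langle \varphi
_{i}|$ with orthonormal $\varphi _{i}$. By continuity we may assume that the
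sum is finite: cut off its tail, and add the missing trace to one fixed
$n_{i}\in (0,1)$. Then
\[
E=\sum_{i}n_{i}\Vert \nabla \varphi _{i}\Vert
_{2}^{2}+\sum_{i<j}n_{i}n_{j}W_{ij},\qquad W_{ij}=\tfrac{1}{2}\langle \varphi
_{i}\wedge \varphi _{j},W\,\varphi _{i}\wedge \varphi _{j}\rangle .
\]
By (W-ii) and the Gagliardo--Nirenberg inequality, $|W_{ij}|\leq b_{i}:=\eps
\Vert \nabla \varphi _{i}\Vert _{2}^{2}+C_{\eps }$. The right side of the claim
is $F=E+\sum b_{i}n_{i}(1-n_{i})$.

If some $n_{i}$ lies in $(0,1)$, so does another $n_{j}$, because $A$ is an
integer. Along $(n_{i}+t,n_{j}-t)$ the function $F$ is quadratic in $t$, with
leading coefficient $-W_{ij}-b_{i}-b_{j}\leq 0$. So we can make one of the two
numbers equal to $0$ or $1$ without increasing $F$. After finitely many steps
we reach a projection, and there $F=E$.

$\square $

The next lemma is due to Friesecke \cite{Fr} and Lewin \cite{Le}. We include
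the proof because our $W$ is a matrix.

\begin{lemma}
\label{slater}Let $A\geq 2$ and $\HF(A)<0$. If $\HF(A)<\HF(k)+\HF(A-k)$ for
$0<k<A$, then $\HF(A)$ is attained.
\end{lemma}

\textbf{Proof.} Let $u_{n}$ be minimizing, with orbitals $\varphi
_{1}^{n},\dots ,\varphi _{A}^{n}$. By (\ref{van}) with $\alpha =0$, we have
$\liminf m(u_{n})>0$. So Step 2 of Lemma \ref{split} applies. We may assume
that $\varphi _{i}^{n}\rightharpoonup f_{i}$ in $H^{1}$. After a fixed unitary
change of the orbitals, the $f_{i}$ are orthogonal. The numbers $p_{i}=\Vert
f_{i}\Vert _{2}^{2}$ are not all zero. Since $N(\chi _{n}u_{n})\to \sum p_{i}$,
we have $\chi _{n}\varphi _{i}^{n}\to f_{i}$ in $L^{2}$. Hence the Gram matrix
of the functions $\zeta _{n}\varphi _{i}^{n}$ tends to $\mathrm{diag}(1-p_{i})$.

Let $J\subset \{1,\dots ,A\}$ contain each $i$ independently with probability
$p_{i}$. The energy of $\sum |h_{i}\rangle \langle h_{i}|$ is
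\[
\sum_{i}\Vert \nabla h_{i}\Vert _{2}^{2}+\tfrac{1}{2}\sum_{i<j}\langle
h_{i}\wedge h_{j},W\,h_{i}\wedge h_{j}\rangle .
\]
So $E(u)$ is the expected energy of the determinant with orbitals $f_{i}/
\sqrt{p_{i}}$, $i\in J$. In $w_{n}$, the orbitals with $p_{i}=1$ tend to $0$ in
$L^{2}$, and dropping them raises the energy by at most $o(1)$. What remains is
the expected energy of the family $\zeta _{n}\varphi _{i}^{n}/\sqrt{1-p_{i}}$,
$i\notin J$. This family is bounded in $H^{1}$ and asymptotically orthonormal.
Therefore
\[
\HF(A)\geq \mathbb{E}\left[ \HF(|J|)+\HF(A-|J|)\right] .
\]
It follows that $|J|\in \{0,A\}$ almost surely. As $A\geq 2$ and some
$p_{i}>0$, all $p_{i}$ equal $1$. Thus $u$ is a Slater determinant with $A$
particles, and it is a minimizer by Step 1 of Lemma \ref{split}.

$\square $

\subsection{Proof of Theorems \ref{large} and \ref{coulomb}}

\textbf{Proof of Theorem \ref{large}.} Enlarge $\sigma _{0}$ so that
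$I(\lambda )\leq -3c\lambda ^{2}$ for $\lambda \geq \sigma _{0}$. Lemma
\ref{growth} gives condition (b) of Theorem \ref{all}. By Lemma \ref{cont},
$\Lambda _{\lambda }$ is bounded below on $(0,\sigma _{0}]$, while $\Lambda
_{\lambda }\to -\infty $ as $\lambda \to \infty $. So (a) holds for large
$\sigma _{1}$, and every $\lambda \geq \sigma _{1}$ is bound.

We turn to Slater determinants. Lemmas \ref{quadratic} and \ref{round} give
$\HF(A)\leq -2cA^{2}$ for large $A$. Let $u=(\gamma ,0)$ be any determinant
with $A$ particles and $E(u)\leq -cA^{2}$. Take $u_{s}$ from Lemma \ref{growth},
with $s=2/A$, so that $N(u_{s})=A+1$.

The function $E(u_{s})$ is a quadratic polynomial in $s$. By (\ref{b1}) and
(\ref{b2}), the coefficient of $s^{2}$ is $O(A^{2}+A^{5/4}S^{3/4})$. So the
quadratic term is $s\,o(S)$. Since $\gamma ^{2}=\gamma $,
\[
\gamma _{s}-\gamma _{s}^{2}=s(\gamma +\gamma ^{\prime }-\gamma \gamma ^{\prime
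}-\gamma ^{\prime }\gamma )-s^{2}(\gamma ^{\prime }-\gamma )^{2}\leq 2s(\gamma
+\gamma ^{\prime }).
\]
Thus the penalty in Lemma \ref{round} is at most $s(8\eps S+5C_{\eps }A)$. We
choose $\eps =\beta /64$ and use (\ref{slope}). For large $A$ we get
\[
\HF(A+1)\leq \Big(1+\frac{1}{A}\Big)E(u)-\frac{\beta }{4}sS\leq \Big(1+\frac{1}
{A}\Big)E(u)-\frac{\beta c}{2}A.
\]
Taking the infimum over $u$, we see that $\HF(A)/A$ is eventually strictly
decreasing. It also tends to $-\infty $. Hence, for large $A$, we have
$\HF(A)/A<\HF(k)/k$ for all $0<k<A$, and Lemma \ref{slater} applies.

$\square $

\textbf{Proof of Theorem \ref{coulomb}.} If $\kappa <\kappa _{\ast }$, then
(W-iv) holds and Theorem \ref{large} applies.

Let $\kappa >\kappa _{\ast }$, and let $u$ be a ground state with $N(u)=\lambda
$. By approximation, $D(\rho ,\rho )\geq (\kappa -\kappa _{\ast })D_{c}(\rho
,\rho )$. Since $E(u)\leq 0$ by Lemma \ref{upper}, (\ref{R}) gives
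$T+D_{c}(\rho ,\rho )\leq C\lambda $. By (\ref{pi}) and (\ref{b1}),
\begin{equation}
\iint \frac{\tr\Pi (x,y)}{|x-y|}\leq C\lambda ,\qquad \iint \tr\Pi \geq
\lambda ^{2}-\lambda .  \label{apriori}
\end{equation}

We now cut $u$ by planes and average over them, following Frank, Killip and
Nam \cite{FKN}. Let $\chi ,\zeta $ be smooth functions on $\R$ with values in
$[0,1]$, such that $\chi ^{2}+\zeta ^{2}=1$, $\chi =1$ on $(-\infty ,0]$ and
$\chi =0$ on $[1,\infty )$. Apply (\ref{ims}) to $\chi (x\cdot e-t)$ and $\zeta
(x\cdot e-t)$, where $|e|=1$. By subadditivity, $E(u)\leq E(\chi u)+E(\zeta u)$.
Integrating over $t\in \R$ and averaging over $e$, we obtain
\[
\iint \Phi (x-y)W(x-y)\tr\Pi (x,y)\,dx\,dy\leq C\lambda ,
\]
where $\Phi (x-y)$ is the average of $\int \chi (x\cdot e-t)^{2}\zeta (y\cdot
e-t)^{2}dt$. The average of $(z\cdot e)_{+}$ is $|z|/4$. Hence $|z|/4-1\leq
\Phi (z)\leq |z|+1$, and
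\[
\Phi (z)W(z)\geq \frac{\kappa }{4}-\frac{C}{|z|}.
\]
By (\ref{apriori}), $\kappa (\lambda ^{2}-\lambda )\leq C\lambda $. As $\kappa
>0$, the particle numbers of the ground states are bounded. The last claim
follows from Theorem \ref{general}.

$\square $

\section{Cooper pairing at strong coupling\label{S6}}

In this section the force is $gW$, with $g\geq 1$. The potential $W$ is scalar,
even and continuous, and it tends to $0$ at infinity. We suppose that it is
attractive in at least one of two senses:

\begin{itemize}
\item (P-i) \textbf{(Pure attraction)} $W\leq 0$ and $W\neq 0$.

\item (P-ii) \textbf{(Central well)} $W(0)=\min W<0$.
\end{itemize}

\begin{theorem}
\label{pairing}Assume (P-i) or (P-ii). There is $\lambda _{0}$, independent of
$g\geq 1$, such that every $\lambda \geq \lambda _{0}$ is bound. Given $0<a<b$,
there is $g_{0}$ such that for $g\geq g_{0}$:

\begin{itemize}
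\item every ground state with $a\leq N\leq b$ is paired;

\item under (P-ii), every $\lambda \geq a$ is bound.
\end{itemize}
\end{theorem}

\begin{remark}
Under (P-ii), therefore, any given particle number has ground states at strong
coupling, and all of them are paired. This holds for every $q$, and for even
as well as odd numbers. The theorem does not cover the Newtonian potential,
for which $g$ can be removed by scaling.
\end{remark}

We put $w=-\min W$ and $d=\inf D_{W}(\rho ,\rho )$, the infimum being over
probability densities. In both cases $d<0$, so (W-iv) holds. Under (P-ii),
$d=-w$.

\begin{lemma}
\label{strong}As $g\to \infty $, uniformly for $\lambda $ in bounded sets,
\begin{equation}
I(\lambda )\leq \frac{g}{2}\,d\,(\lambda ^{2}+\lambda )+o(g).  \label{up}
\end{equation}
Every state with $N=\lambda $ satisfies
\begin{align}
E& \geq \frac{g}{2}\left( d\lambda ^{2}-w\Vert \alpha \Vert _{2}^{2}\right) ,
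\label{low1} \\
E& \geq -\frac{gw}{2}(\lambda ^{2}+\lambda )+gw\Tr\gamma ^{2}.  \label{low2}
\end{align}
\end{lemma}

\textbf{Proof.} Take a real $\varphi \in C_{c}^{\infty }$ with $\Vert \varphi
\Vert _{2}=1$ and $D_{W}(\varphi ^{2},\varphi ^{2})$ close to $d$. With both
particles in the same internal state, put
\[
\psi _{k}(x,y)=c_{k}\,\varphi (x)\varphi (y)\sin \big(k(x_{1}y_{2}-x_{2}y_{1})
\big),\qquad \Vert \psi _{k}\Vert _{2}=1.
\]
This kernel is antisymmetric. By the Riemann--Lebesgue lemma, as $k\to \infty $
we have $c_{k}^{2}\to 2$,
\[
\int |\psi _{k}(\cdot ,y)|^{2}dy\to \varphi ^{2}\ \text{ in }L^{1},\qquad
\langle \psi _{k},W\psi _{k}\rangle \to D_{W}(\varphi ^{2},\varphi ^{2}).
\]
Plancherel's theorem in the first two coordinates gives $\Vert \psi _{k}\Vert
_{op}=O(1/k)$. So the state (\ref{dimer}) is defined for large $k$, and it has
$\nu \to 0$ and $\Tr\gamma ^{2}\leq \nu \lambda \to 0$. Its two-body energy,
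divided by $g$, tends to $\frac{1}{2}(\lambda ^{2}+\lambda )D_{W}(\varphi
^{2},\varphi ^{2})$. Its kinetic energy does not depend on $g$. Fixing $k$
large and then letting $g\to \infty $, we get (\ref{up}).

By (\ref{pi}) and $W\geq -w$,
\[
E\geq -\frac{gw}{2}\left( \lambda ^{2}-\Tr\gamma ^{2}+\Vert \alpha \Vert
_{2}^{2}\right) .
\]
With (\ref{pauli}), this gives (\ref{low2}). It also gives (\ref{low1}) under
(P-ii). Under (P-i) the exchange energy is nonnegative, and (\ref{low1})
follows from the definitions of $d$ and $w$.

$\square $

\textbf{Proof of Theorem \ref{pairing}.} By Remark \ref{uniform} there is
$\sigma _{0}$, independent of $g$, such that $\Lambda _{\lambda }\leq
-3gc\lambda $ for $\lambda \geq \sigma _{0}$ and condition (b) of Theorem
\ref{all} holds. By (\ref{low2}) and (\ref{e0}),
\begin{equation}
\Lambda _{\lambda }\geq -\frac{gw}{2}(1+\lambda ),\qquad e_{0}\geq -\frac{gw}
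{2}.  \label{ratio}
\end{equation}
So (a) holds with a $\sigma _{1}$ which is independent of $g$. This proves the
first claim.

For a ground state with $\lambda \in \lbrack a,b]$, (\ref{up}) and (\ref{low1})
give
\[
\Vert \alpha \Vert _{2}^{2}\geq \frac{|d|}{w}\lambda -o(1)\qquad (g\to \infty).
\]
Hence $\alpha \neq 0$ for large $g$.

Finally assume (P-ii). We apply Theorem \ref{all} with $a/2$ and $a$ in the
roles of $\sigma _{0}$ and $\sigma _{1}$. Since $d=-w$, condition (a) follows
from (\ref{up}) and (\ref{ratio}) when $g$ is large. Condition (b) is already
known for $N>\sigma _{0}$. So let $u$ be a ground state with $a/2<\lambda \leq
\sigma _{0}$.

Write $E=T+U+Y$, where $Y$ is the pairing energy and $U$ is the sum of the
direct and exchange energies. By (\ref{up}) and (\ref{low2}), $\nu =\Vert
\gamma \Vert _{op}$ tends to $0$ as $g\to \infty $, uniformly in $u$. Moreover
$Y\geq -gw\lambda /2$, and so
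\[
U\leq E-Y\leq -\frac{gw}{2}\lambda ^{2}+o(g).
\]
For $t>1$ close to $1$, put
\[
\theta =\frac{1-t\nu }{1-\nu },\qquad v_{t}=\big(t\gamma ,\ \sqrt{t\theta }
\,\alpha \big).
\]
We have $1-t\overline{\gamma }\geq \theta (1-\overline{\gamma })$. Hence the
matrix (\ref{adm}) of $v_{t}$ is at least $Z\Gamma Z$, where $Z=\mathrm{diag}
(\sqrt{t},\sqrt{\theta })$, and $v_{t}\in X$. Now $\lambda \Lambda
(v_{t})=T+tU+\theta Y$, and therefore
\[
\lambda \frac{d}{dt}\Lambda (v_{t})\Big|_{t=1}=U-\frac{\nu }{1-\nu }Y\leq
-\frac{gw}{8}a^{2}+o(g)<0
\]
for large $g$. Thus (b) holds, and every $\lambda \geq a$ is bound.

$\square $

\begin{thebibliography}{99}
\bibitem{Bach} \textsc{Bach V.}, \emph{Error bound for the Hartree-Fock energy
of atoms and molecules}, Commun. Math. Phys. \textbf{147} (1992), 527--548.

\bibitem{BFJ} \textsc{Bach V., Fr\"{o}hlich J., Jonsson L.},
\emph{Bogolubov-Hartree-Fock mean field theory for neutron stars and other
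systems with attractive interactions}, J. Math. Phys. \textbf{50} (2009), 102102.

\bibitem{BLS} \textsc{Bach V., Lieb E.H., Solovej J.P.}, \emph{Generalized
Hartree-Fock theory and the Hubbard model}, J. Stat. Phys. \textbf{76} (1994),
3--89.

\bibitem{BF} \textsc{Benci V., Fortunato D.}, \emph{Hylomorphic solitons on
lattices}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 875--897.

\bibitem{CGNO} \textsc{Chen B., Guo Y., Nam P.T., Ou Yang D.H.},
\emph{Pseudo-relativistic fermionic systems with attractive Yukawa potential},
arXiv:2601.19751.

\bibitem{DG} \textsc{Decharg\'{e} J., Gogny D.}, \emph{Hartree-Fock-Bogolyubov
calculations with the D1 effective interaction on spherical nuclei}, Phys.
Rev. C \textbf{21} (1980), 1568--1593.

\bibitem{FKN} \textsc{Frank R.L., Killip R., Nam P.T.}, \emph{Nonexistence of
large nuclei in the liquid drop model}, Lett. Math. Phys. \textbf{106} (2016),
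1033--1036.

\bibitem{FL} \textsc{Frank R.L., Lieb E.H.}, \emph{A compactness lemma and its
application to the existence of minimizers for the liquid drop model}, SIAM J.
Math. Anal. \textbf{47} (2015), 4436--4450.

\bibitem{Fr} \textsc{Friesecke G.}, \emph{The multiconfiguration equations for
atoms and molecules: charge quantization and existence of solutions}, Arch.
Ration. Mech. Anal. \textbf{169} (2003), 35--71.

\bibitem{GL} \textsc{Gogny D., Lions P.L.}, \emph{Hartree-Fock theory in
nuclear physics}, RAIRO Mod\'{e}l. Math. Anal. Num\'{e}r. \textbf{20} (1986),
571--637.

\bibitem{HO} \textsc{Hoffmann-Ostenhof M., Hoffmann-Ostenhof T.},
\emph{``Schr\"{o}dinger inequalities'' and asymptotic behavior of the electron
density of atoms and molecules}, Phys. Rev. A \textbf{16} (1977), 1782--1785.

\bibitem{LL} \textsc{Lenzmann E., Lewin M.}, \emph{Minimizers for the
Hartree-Fock-Bogoliubov theory of neutron stars and white dwarfs}, Duke Math.
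J. \textbf{152} (2010), 257--315.

\bibitem{Le} \textsc{Lewin M.}, \emph{Geometric methods for nonlinear
many-body quantum systems}, J. Funct. Anal. \textbf{260} (2011), 3535--3595.

\bibitem{LP} \textsc{Lewin M., Paul S.}, \emph{A numerical perspective on
Hartree-Fock-Bogoliubov theory}, ESAIM Math. Model. Numer. Anal. \textbf{48}
(2014), 53--86 (arXiv:1206.6081).

\bibitem{LiebHF} \textsc{Lieb E.H.}, \emph{Variational principle for
many-fermion systems}, Phys. Rev. Lett. \textbf{46} (1981), 457--459.

\bibitem{LiebTF} \textsc{Lieb E.H.}, \emph{Thomas-Fermi and related theories
of atoms and molecules}, Rev. Mod. Phys. \textbf{53} (1981), 603--641.

\bibitem{LT} \textsc{Lieb E.H., Thirring W.E.}, \emph{Bound for the kinetic
energy of fermions which proves the stability of matter}, Phys. Rev. Lett.
\textbf{35} (1975), 687--689.

\bibitem{Lions} \textsc{Lions P.L.}, \emph{The concentration-compactness
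principle in the calculus of variations. The locally compact case, part 1},
Ann. Inst. H. Poincar\'{e} Anal. Non Lin\'{e}aire \textbf{1} (1984), 109--145.

\bibitem{RS} \textsc{Ring P., Schuck P.}, \textit{The Nuclear Many-Body
Problem}, Springer, New York, 1980.

\bibitem{Simon} \textsc{Simon B.}, \textit{Trace Ideals and Their
Applications}, 2nd ed., Amer. Math. Soc., Providence, 2005.
\end{thebibliography}

\end{document}
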